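# De-equivariantization of Hopf algebras by a single twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiono, Galindo and Pereira proved by Tannakian reconstruction that the de-equivariantization of a Hopf algebra $H$ along a cleft braided central Hopf subalgebra $K$ is the category of comodules over an explicit coquasi-bialgebra $H/K^+H$. We give a direct, self-contained proof. One explicit Drinfeld twist makes $K$ central, and their coquasi-bialgebra is the ordinary quotient of the twisted algebra by this central subalgebra. The same twist is the monoidal structure of the equivalence.

## 1. The theorem

We work over a field $\Bbbk$ and write $\Delta(h)=h_1\otimes h_2$ for coproducts and $m\mapsto m_{-1}\otimes m_0$ for left coactions. Convolution is denoted by $*$. An exponent $-1$ on a map always means its convolution inverse.

### The data

Let $H$ be a bialgebra, for example a Hopf algebra, and let $K\subset H$ be a Hopf subalgebra with antipode $S$. Throughout, $f,g,h\in H$ and $x,y\in K$. We assume that $K$ is *braided central*: we are given a linear map $r:H\otimes K\to\Bbbk$ such that

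$$r(gh,x)=r(h,x_1)\,r(g,x_2),\qquad r(1,x)=\varepsilon(x),\tag{R1}$$

$$r(h,xy)=r(h_1,x)\,r(h_2,y),\qquad r(h,1)=\varepsilon(h),\tag{R2}$$

$$r(h_1,x_1)\,x_2h_2=h_1x_1\,r(h_2,x_2),\tag{R3}$$

$$r(x,y)=\varepsilon(xy).\tag{R4}$$

By (R3) and (R4), $K$ is commutative, so $K=\mathcal O(G)$ for an affine group scheme $G$. By (R1) and (R4),

$$r(xh,y)=\varepsilon(x)\,r(h,y).\tag{1}$$

We also assume that $K\subset H$ is *cleft*: we are given a convolution invertible, left $K$-linear map $\pi:H\to K$ with $\varepsilon\pi=\varepsilon$ and $\pi(1)=1$.

The *de-equivariantization* is the category $\mathcal C$ of left $K$-modules in left $H$-comodules. Thus the coaction on an object of $\mathcal C$ sends $xm$ to $x_1m_{-1}\otimes x_2m_0$. The tensor product of $\mathcal C$ is $\otimes_K$, formed with the right action

$$m\triangleleft x=r(m_{-1},x_1)\,x_2m_0,\tag{2}$$

and the unit object is $K$. Appendix A checks that this definition makes sense.

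Put $K^+=K\cap\ker\varepsilon$, and let $Q=H/K^+H$ be the quotient coalgebra. For $M\in\mathcal C$, the coaction descends to a left $Q$-coaction on $\overline M=M/K^+M$. By (1), $r$ descends to $Q\otimes K$.

### Coquasi-bialgebras

A *coquasi-bialgebra* is a coalgebra $Q$ with a coalgebra map $\bullet:Q\otimes Q\to Q$, a grouplike two-sided unit $1$, and an invertible functional $\omega$ on $Q^{\otimes3}$, such that $\omega(a,1,b)=\varepsilon(a)\varepsilon(b)$ and

$$\big((a_1\bullet b_1)\bullet c_1\big)\,\omega(a_2,b_2,c_2)=\omega(a_1,b_1,c_1)\,\big(a_2\bullet(b_2\bullet c_2)\big),\tag{Q1}$$

$$\omega(a_1\bullet b_1,c_1,d_1)\,\omega(a_2,b_2,c_2\bullet d_2)=\omega(a_1,b_1,c_1)\,\omega(a_2,b_2\bullet c_2,d_1)\,\omega(b_3,c_3,d_2).\tag{Q2}$$

Its left comodules form a monoidal category ${}^Q\mathcal M$, with the codiagonal coaction on $U\otimes V$ and the associator

$$\phi\big((u\otimes v)\otimes w\big)=\omega(u_{-1},v_{-1},w_{-1})\,u_0\otimes(v_0\otimes w_0).$$

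These are the conventions of [AGP], apart from a misprint. In equation (1.1) there, the two bracketings in (Q1) are interchanged. The form above is the one that makes their associator $\phi$ colinear; see also Section 5.

### Statement

**Theorem.** *The formula $j(\overline h)=\pi^{-1}(h_1)h_2$ defines a linear map $j:Q\to H$, and the following hold.*

**(a)** *$Q$ is a coquasi-bialgebra with unit $\overline 1$ and*

$$a\bullet b=\overline{j(a_1)\,j(b)_1}\;r\big(a_2,\pi(j(b)_2)\big),\tag{3}$$

$$\omega(a,b,c)=r\big(a,\pi(j(b)_1\,j(c)_1)\big)\;r\big(j(b)_2,\pi(j(c)_2)\big).\tag{4}$$

**(b)** *The functor $M\mapsto\overline M$ is a monoidal equivalence $\mathcal C\to{}^Q\mathcal M$.*

**(c)** *Let $H^F$ be the twist of $H$ by*

$$F(g,h)=r(g,\pi(h)).$$

*Then $K$ is central in $H^F$, and the projection $H^F\to Q$ is a morphism of coquasi-bialgebras.*

### Previous work

For a Hopf algebra $H$, parts (a) and (b) are the main theorem of Angiono, Galindo and Pereira [AGP, Theorem 2.8]. Theirs is the only proof in this generality that I know. It obtains an equivalence of categories from theorems of Dăscălescu–Militaru–Raianu [DMR] and Schneider [Schn], and a quasi-fiber functor from a lemma of Schauenburg [Scha]. It then transports the monoidal structure to ${}^Q\mathcal M$ and applies Tannakian reconstruction. Formulas (3) and (4) come from two long calculations of the transported coaction and associator.

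Twists, introduced by Drinfeld [D], have been used for particular families. Gelaki [G] and Angiono [A] constructed basic quasi-Hopf algebras as subalgebras of twisted Hopf algebras. Angiono–Galindo [AG] and Li–Liu [LL, Proposition 3.1] treat the dual situation for finite-dimensional pointed algebras over abelian groups, using results of Bruguières and Natale to identify the de-equivariantization. I owe the idea of looking for a twist to such examples, especially Gelaki's.

### What is new

The new ingredient is Lemma 1: the twist $r(g,\pi(h))$ works for all data $(H,K,r,\pi)$. It gives part (c) and replaces the reconstruction argument.

- The coquasi-bialgebra axioms hold in $Q$ because $Q$ is a quotient of $H^F$. No category is needed for this.
- The two equations defining $H^F$ give (3) and (4) by substitution.
- The same two equations are the conditions for the functor in (b) to be monoidal.

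The Hopf module facts in Section 3 and the linear isomorphism $\xi$ in Section 4 are classical in substance [DMR, Schn, Scha], and I claim no novelty for them. They are proved here directly, without a descent theorem. The proof takes no result from the references, and it does not use an antipode on $H$.

## 2. Twisting makes $K$ central

We first recall Drinfeld's construction. Let $F$ be any invertible functional on $H\otimes H$ with $F(1,h)=F(h,1)=\varepsilon(h)$. Put

$$g\diamond h=g_1h_1\,F(g_2,h_2),\qquad A(f,g,h)=F(f\diamond g,\,h),\qquad B(f,g,h)=F(f,\,g\diamond h).$$

Both $A$ and $B$ are invertible, since each is a convolution product of two pullbacks of $F$ along coalgebra maps. The *twist* $H^F$ is the coalgebra $H$ with product and associator

$$g\bullet h=F^{-1}(g_1,h_1)\,(g_2\diamond h_2),\qquad \Omega=A^{-1}*B.$$

It is a coquasi-bialgebra for every such $F$. The standard verification is included in Appendix B.

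From now on, $F(g,h)=r(g,\pi(h))$. This functional is normalized because $\varepsilon\pi=\varepsilon$ and $\pi(1)=1$. By (R2), it has the inverse $F^{-1}(g,h)=r(g,\pi^{-1}(h))$. We shall use the identity

$$\pi^{-1}(xh)=\pi^{-1}(h)\,S(x).\tag{5}$$

It holds because both sides, as maps on $K\otimes H$, are convolution inverse to $x\otimes h\mapsto\pi(xh)=x\pi(h)$.

**Lemma 1.** *In $H^F$ we have*

**(i)** $(xg)\bullet h=x(g\bullet h)=g\bullet(xh)$;

**(ii)** $\Omega(xf,g,h)=\Omega(f,xg,h)=\Omega(f,g,xh)=\varepsilon(x)\,\Omega(f,g,h)$.

*Proof.* By (1), (R2) and the $K$-linearity of $\pi$,

$$F^{\pm1}(xg,h)=\varepsilon(x)F^{\pm1}(g,h),\qquad F(g,xh)=r(g_1,x)\,F(g_2,h).\tag{6}$$

In particular $g\diamond(xh)=g_1x_1h_1\,r(g_2,x_2)F(g_3,h_2)$. So (6) and (R3) give

$$(xg)\diamond h=x(g\diamond h),\qquad g\diamond(xh)=r(g_1,x_1)\,x_2(g_2\diamond h).\tag{7}$$

(i) The first equality is immediate from (6) and (7). For the second, (5), (7) and (R2) give

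$$g\bullet(xh)=F^{-1}(g_1,h_1)\,r(g_2,S(x_1))\,r(g_3,x_2)\;x_3(g_4\diamond h_2)=x(g\bullet h).$$

(ii) We claim that $X=A$ and $X=B$ obey the same three rules:

$$\begin{aligned}
X(xf,g,h)&=\varepsilon(x)\,X(f,g,h),\\
X(f,xg,h)&=r(f_1,x)\,X(f_2,g,h),\\
X(f,g,xh)&=r(f_1g_1,x)\,X(f_2,g_2,h).
\end{aligned}$$

The first rule is immediate from (6) and (7). The others also follow from (6) and (7), with (R1) in the last line:

$$\begin{aligned}
A(f,xg,h)&=r(f_1,x_1)\,F\big(x_2(f_2\diamond g),h\big)&&=r(f_1,x)\,A(f_2,g,h),\\
B(f,xg,h)&=F\big(f,x(g\diamond h)\big)&&=r(f_1,x)\,B(f_2,g,h),\\
A(f,g,xh)&=F(f_1g_1,xh)\,F(f_2,g_2)&&=r(f_1g_1,x)\,A(f_2,g_2,h),\\
B(f,g,xh)&=r(g_1,x_1)\,F\big(f,x_2(g_2\diamond h)\big)&&=r(f_1g_1,x)\,B(f_2,g_2,h).
\end{aligned}$$

Thus $A$ and $B$ acquire the same left factor, and it cancels in $A^{-1}*B$.

To spell this out, regard $A,B,\Omega$ as functionals on $K\otimes H^{\otimes3}$ by applying $\varepsilon$ to $K$. Each of the three substitutions is a coalgebra map $t:K\otimes H^{\otimes3}\to H^{\otimes3}$. We have shown that $A\circ t=\chi*A$ and $B\circ t=\chi*B$ for one and the same functional $\chi$. Hence

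$$(A\circ t)*(\Omega\circ t)=B\circ t=\chi*A*\Omega=(A\circ t)*\Omega.$$

Since $A\circ t$ is invertible, $\Omega\circ t=\Omega$. ∎

Taking $g=1$ or $h=1$ in (i) shows that $x\bullet h=xh=h\bullet x$. So $K$ is central in $H^F$.

By the lemma, $\overline{g\bullet h}$ and $\Omega(f,g,h)$ vanish as soon as one argument lies in $K^+H$. Therefore $\bullet$ and $\Omega$ descend to a product $\bullet$ and a functional $\omega$ on $Q$. The inverse $\Omega^{-1}$ descends too, since $\Omega\circ t=\Omega$ implies $\Omega^{-1}\circ t=\Omega^{-1}$. All the axioms pass to the quotient, so **$Q$ is a quotient coquasi-bialgebra of $H^F$.** The definitions of $\bullet$ and $\Omega$ now read

$$F(g_1,h_1)\;\overline{g_2}\bullet\overline{h_2}=\overline{g_1h_1}\;F(g_2,h_2),\tag{8}$$

$$A(f_1,g_1,h_1)\;\omega(\overline{f_2},\overline{g_2},\overline{h_2})=B(f,g,h).\tag{9}$$

## 3. The underlying equivalence

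This section does not involve $r$.

**Lemma 2.** *For $M\in\mathcal C$, the map*

$$\theta_M:M\to K\otimes\overline M,\qquad m\mapsto\pi(m_{-1})\otimes\overline{m_0},$$

*is an isomorphism of left $K$-modules. Its inverse is $x\otimes\overline m\mapsto x\,\pi^{-1}(m_{-1})m_0$.*

*Proof.* The map $\theta_M$ is $K$-linear because $\pi$ is. The proposed inverse is well defined, since (5) gives

$$\pi^{-1}(y_1m_{-1})\,y_2m_0=\varepsilon(y)\,\pi^{-1}(m_{-1})m_0.$$

By $K$-linearity, the two composites are

$$m\mapsto\pi(m_{-2})\pi^{-1}(m_{-1})m_0,\qquad x\otimes\overline m\mapsto x\,\pi^{-1}(m_{-2})\pi(m_{-1})\otimes\overline{m_0}.$$

Both are identity maps. ∎

Take $M=H$. We see that $j$ is well defined and that $\theta_H(j(a))=1\otimes a$. The map $\theta_H(h)=\pi(h_1)\otimes\overline{h_2}$ is right $Q$-colinear, and hence so is $j$. This gives the first of the following identities. The other two come from applying $\varepsilon$ to either factor of $\theta_H(j(a))=1\otimes a$.

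$$j(a)_1\otimes\overline{j(a)_2}=j(a_1)\otimes a_2,\qquad \overline{j(a)}=a,\qquad \pi(j(a))=\varepsilon(a)1.\tag{10}$$

**Lemma 3.** *The functor $M\mapsto\overline M$ is an equivalence $\mathcal C\to{}^Q\mathcal M$.*

*Proof.* For $V\in{}^Q\mathcal M$, the cotensor product

$$H\,\square_QV=\Big\{\sum h\otimes v\in H\otimes V\ :\ \sum h_1\otimes\overline{h_2}\otimes v=\sum h\otimes v_{-1}\otimes v_0\Big\}$$

is an object of $\mathcal C$ through its first factor. Since $\theta_H$ is left $K$-linear and right $Q$-colinear, it induces an isomorphism of $K$-modules

$$\kappa=\pi\otimes\mathrm{id}:\quad H\,\square_QV\;\cong\;(K\otimes Q)\,\square_QV\;\cong\;K\otimes V.$$

Consider the natural maps

$$M\to H\,\square_Q\overline M,\quad m\mapsto m_{-1}\otimes\overline{m_0},\qquad\quad \overline{H\,\square_QV}\to V,\quad\overline{\textstyle\sum h\otimes v}\mapsto\sum\varepsilon(h)v.$$

The first is a morphism in $\mathcal C$. It is bijective because its composite with $\kappa$ is $\theta_M$.

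The second is $Q$-colinear, as one sees by applying $\varepsilon$ to the first factor in the equation defining $H\,\square_QV$. Since $\varepsilon\pi=\varepsilon$, it corresponds under $\kappa$ to the canonical isomorphism $\overline{K\otimes V}\cong V$. So it is bijective too. ∎

## 4. End of the proof

**The formulas.** By (10), $F(g,j(b))=\varepsilon(g)\varepsilon(b)$. Consequently $A(f,j(b),j(c))=\varepsilon(f)\varepsilon(b)\varepsilon(c)$.

Evaluate (8) at $(j(a),j(b))$ and (9) at $(j(a),j(b),j(c))$. By (10), the left sides are

$$F(j(a_1),j(b_1))\;a_2\bullet b_2=a\bullet b,\qquad A(j(a_1),j(b_1),j(c_1))\;\omega(a_2,b_2,c_2)=\omega(a,b,c).$$

The right sides are

$$\overline{j(a)_1\,j(b)_1}\;F\big(j(a)_2,j(b)_2\big),\qquad F\big(j(a),\,j(b)_1j(c)_1\big)\,F\big(j(b)_2,j(c)_2\big).$$

The value of $F$ depends on its first argument only through the class of that argument in $Q$. So by (10), these are the right sides of (3) and (4). Together with Section 2, this proves (a) and (c).

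**The monoidal structure.** Let $M,N\in\mathcal C$. The isomorphism $\theta_N$ gives a natural linear isomorphism

$$\xi_{M,N}:\quad\overline{M\otimes_KN}=\overline M\otimes_KN\;\cong\;\overline M\otimes_K(K\otimes\overline N)=\overline M\otimes\overline N.$$

By (2), the right action on $\overline M$ is $\overline m\triangleleft x=r(m_{-1},x)\,\overline{m_0}$. Hence $\xi$ is given by the twist:

$$\xi_{M,N}(\overline{m\otimes n})=\big(\overline m\triangleleft\pi(n_{-1})\big)\otimes\overline{n_0}=F(m_{-1},n_{-1})\;\overline{m_0}\otimes\overline{n_0}.$$

Three conditions remain.

*Colinearity.* We need

$$F(m_{-2},n_{-2})\,(\overline{m_{-1}}\bullet\overline{n_{-1}})\otimes\overline{m_0}\otimes\overline{n_0}=\overline{m_{-2}n_{-2}}\;F(m_{-1},n_{-1})\otimes\overline{m_0}\otimes\overline{n_0}.$$

This is (8).

*Associativity.* For $L,M,N\in\mathcal C$, the maps $(\xi_{L,M}\otimes\mathrm{id})\,\xi_{L\otimes_KM,N}$ and $(\mathrm{id}\otimes\xi_{M,N})\,\xi_{L,M\otimes_KN}$ send $\overline{l\otimes m\otimes n}$ to

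$$A(l_{-1},m_{-1},n_{-1})\;\overline{l_0}\otimes\overline{m_0}\otimes\overline{n_0}\qquad\text{and}\qquad B(l_{-1},m_{-1},n_{-1})\;\overline{l_0}\otimes\overline{m_0}\otimes\overline{n_0},$$

respectively. We need $\phi$ to carry the first element to the second. This is (9).

*Units.* The comodule $\overline K=\Bbbk\overline1$ is trivial. Since $F$ is normalized, $\xi(\overline{1\otimes m})=\overline1\otimes\overline m$ and $\xi(\overline{m\otimes1})=\overline m\otimes\overline1$.

So $\xi$ makes the equivalence of Lemma 3 monoidal. This proves (b) and completes the proof of the theorem. ∎

## 5. An example

Let $n\ge2$ and let $q\in\Bbbk$ be a primitive root of unity of order $n^2$. Let $H$ be the Taft algebra generated by a grouplike $\gamma$ and an element $z$, with

$$\gamma^{n^2}=1,\qquad z^{n^2}=0,\qquad\gamma z=qz\gamma,\qquad\Delta(z)=z\otimes\gamma+1\otimes z.$$

Write $i'$ for the remainder of $i$ modulo $n$, and take

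$$K=\Bbbk\langle\gamma^n\rangle,\qquad r(\gamma^iz^s,\gamma^{nk})=\delta_{s,0}\,q^{nik},\qquad\pi(\gamma^iz^s)=\delta_{s,0}\,\gamma^{i-i'}.$$

Then $F(\gamma^i,\gamma^k)=q^{i(k-k')}$. Up to duality and inversion, this is the twist of [G].

The example also confirms the orientation of (Q1). For $a=\overline z$, $b=\overline\gamma$ and $c=\overline{\gamma^{n-1}}$, we have

$$(a\bullet b)\bullet c=q^{-n}\,\overline z,\qquad a\bullet(b\bullet c)=\overline z,\qquad\omega(-,b,c)=r(-,\gamma^n).$$

Both sides of (Q1) equal $\overline z$. With the bracketings interchanged, (Q1) would require $q^{2n}=1$, which is false for $n\ge3$.

## Appendix: two standard verifications

These concern only the definitions of $\mathcal C$ and of a twist. They are included so that nothing rests on a citation.

### A. The tensor product of $\mathcal C$

Let $M\in\mathcal C$. Clearly $m\triangleleft1=m$, and morphisms of $\mathcal C$ commute with $\triangleleft$. In the next display, the first line uses (1) and the commutativity of $K$, the second uses the first and (R2), and the third uses (R3).

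$$\begin{aligned}
(ym)\triangleleft x&=r(y_1m_{-1},x_1)\,x_2y_2m_0=y(m\triangleleft x),\\
(m\triangleleft x)\triangleleft y&=r(m_{-2},x_1)\,r(m_{-1},y_1)\,x_2y_2m_0=m\triangleleft(xy),\\
(m\triangleleft x)_{-1}\otimes(m\triangleleft x)_0&=r(m_{-2},x_1)\,x_2m_{-1}\otimes x_3m_0=m_{-1}x_1\otimes(m_0\triangleleft x_2).
\end{aligned}$$

So $\mathcal C$ is a full subcategory of the monoidal category of $K$-bimodules in left $H$-comodules. It contains the unit $K$, because $y\triangleleft x=yx$ by (R4). It is closed under $\otimes_K$, because (R1) gives, in $M\otimes_KN$,

$$(m\otimes n)\triangleleft x=r(n_{-1},x_1)\,(m\triangleleft x_2)\otimes n_0=m\otimes(n\triangleleft x).$$

### B. A twist is a coquasi-bialgebra

Conjugating a coalgebra map by an invertible functional gives a coalgebra map. Hence $\bullet$ is a coalgebra map. Since $F$ is normalized, $1$ is a unit for $\bullet$. For the same reason $A(f,1,h)=F(f,h)=B(f,1,h)$, so $\Omega(f,1,h)=\varepsilon(f)\varepsilon(h)$.

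For a bracketing $T$ of $k$ letters, let $\mu_T$ and $\mu_T^\bullet$ be the corresponding ordinary and twisted products $H^{\otimes k}\to H$. The map $\mu_T$ depends only on $k$. Define invertible functionals $F_T$ by $F_T=\varepsilon$ for a single letter and

$$F_{UV}=\big(F\circ(\mu_U\otimes\mu_V)\big)*(F_U\otimes F_V).$$

By induction, $\mu^\bullet_T=F_T^{-1}*\mu_T*F_T$. For three letters, $F_{(12)3}=A$ and $F_{1(23)}=B$. So both sides of (Q1) equal $A^{-1}*\mu_{(12)3}*B$.

Each of the five factors in (Q2) equals $F_T^{-1}*F_{T'}$, where $T\to T'$ is the corresponding edge of the pentagon. For $\Omega\otimes\varepsilon$ and $\varepsilon\otimes\Omega$, this holds because the common left factor of $F_T$ and $F_{T'}$ cancels. For the other three, put $P=F_U\otimes F_V\otimes F_W$. Then

$$\Omega\circ(\mu_U^\bullet\otimes\mu_V^\bullet\otimes\mu_W^\bullet)=P^{-1}*\big(\Omega\circ(\mu_U\otimes\mu_V\otimes\mu_W)\big)*P=F_{(UV)W}^{-1}*F_{U(VW)}.$$

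Both sides of (Q2) therefore telescope to $F_{((12)3)4}^{-1}*F_{1(2(34))}$.

## References

[A] I. Angiono, *Basic quasi-Hopf algebras over cyclic groups*, Adv. Math. 225 (2010); arXiv:0908.1995.

[AG] I. Angiono and C. Galindo, *Pointed finite tensor categories over abelian groups*, arXiv:1707.05230.

[AGP] I. Angiono, C. Galindo and M. Pereira, *De-equivariantization of Hopf algebras*, Algebr. Represent. Theory 17 (2014); arXiv:1206.0410. Numbering refers to the arXiv version.

[D] V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990).

[DMR] S. Dăscălescu, G. Militaru and Ş. Raianu, *Crossed coproducts and cleft coextensions*, Comm. Algebra 24 (1996).

[G] S. Gelaki, *Basic quasi-Hopf algebras of dimension $n^3$*, J. Pure Appl. Algebra 198 (2005); arXiv:math/0402159.

[LL] B. Li and G. Liu, *Cohomology of pointed finite tensor categories*, arXiv:2410.09549.

[Scha] P. Schauenburg, *Hopf bimodules, coquasibialgebras, and an exact sequence of Kac*, Adv. Math. 165 (2002).

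[Schn] H.-J. Schneider, *Principal homogeneous spaces for arbitrary Hopf algebras*, Israel J. Math. 72 (1990).
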